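# The metric of fractional branes and the non-perturbative $\mathcal N=2$ gauge/gravity correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the non-perturbative gauge/gravity correspondence for fractional D3 branes from the twisted scalars to the metric. The result holds for every ADE orbifold, for arbitrary rank and couplings, and at every regular point of the Coulomb branch. We express the exact source of the warp factor through positive eigenvalue densities attached to the quiver nodes, and evaluate its multipoles to all instanton orders. The holomorphic multipoles are untwisted chiral correlators minus an explicit twisted double trace. For circular quivers this subtraction coincides with the operator mixing found by localization at strong coupling. The singlet quadrupole is the exact Kähler potential, so the metric encodes the effective gauge couplings in every such vacuum.

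## 1 Introduction

D-branes support gauge theories and are at the same time sources of closed string fields. With $\mathcal N=2$ supersymmetry the gauge dynamics is known to all instanton orders, and one can ask how it is recorded in the supergravity fields. Fractional D3 branes on $\mathbb C\times\mathbb C^2/\Gamma$ are the simplest setting for this question. Their perturbative backgrounds [2–4] consist of twisted scalars, holomorphic on the fixed plane, and of a warp factor $H$ that determines the metric and the five-form. These backgrounds are singular in the infrared [5].

The twisted sector is by now well understood for $\Gamma=\mathbb Z_2$. Cremonesi [6] obtained exact profiles from M-theory. He showed that the branes dissolve into twisted flux, which carries all their D3 charge and removes the divergences of the warp factor. Billó et al. [1] derived the twisted field from D-instantons and identified it with the generating function of chiral correlators. They also related it to the effective couplings in a special symmetric vacuum, with one quiver node frozen, and left the general vacuum open. Conde and Moskovic [7] resummed the profile with both nodes dynamical, using the solution of the quiver theories [8,9]. Couplings at and near the special vacuum were studied further in [10,11].

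Less is known about the untwisted sector. The warp factor is an integral over the twisted flux, but to our knowledge its non-perturbative form has not been expressed in terms of gauge theory observables. As observed in [7], a probe computation would require non-chiral correlators.

In this paper we provide this part of the correspondence. Let $A$ label the nodes of the affine quiver, with Cartan matrix $C_{AB}$, couplings $\tau_A$ and correlators $u_{A,k}=\langle\mathrm{tr}\,\phi_A^k\rangle$. Let $\tau$ be the axio-dilaton and $\rho(z)$ the D3 charge density that sources $H$. We find that the holomorphic multipoles of $H$ are

$$
\mathcal M_k\equiv\int z^k\rho\,d^2z=\sum_A\frac{\mathrm{Im}\,\tau_A}{\mathrm{Im}\,\tau}\,u_{A,k}-\frac{k}{8\pi\,\mathrm{Im}\,\tau}\sum_{\substack{\ell+m=k\\ \ell,m\ge2}}\sum_{A,B}\frac{C_{AB}\,u_{A,\ell}\,u_{B,m}}{\ell\,m}\,.\tag{1.1}
$$

The first non-holomorphic multipole is the exact Kähler potential $K$:

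$$
\begin{aligned}
\mathrm{Im}\,\tau\int|z|^2\rho\,d^2z=K=\;&\sum_A\mathrm{Im}\,\tau_A\int|z|^2\,d\sigma_A(z)\\
&+\frac1{4\pi}\sum_{A,B}C_{AB}\iint|z-w|^2\log|z-w|\;d\sigma_A(z)\,d\sigma_B(w)\,.
\end{aligned}\tag{1.2}
$$

Here $\sigma_A$ is a canonical positive measure whose holomorphic moments are the $u_{A,k}$. The last expression is the classical plus one-loop Kähler potential, with point-like branes replaced by these quantum densities. It contains all instanton corrections.

Two earlier ideas guide us. In the $\mathcal N=4$ theory the multipoles of the warp factor give the vacuum expectation values of single traces [12]. For M5 branes the Kähler metric is an integral over the Seiberg–Witten (SW) curve [13].

The paper is organized as follows. In Section 2 we state our inputs and derive an exact local formula for $\rho$. In Section 3 we prove (1.1) and compare it with localization. In Section 4 we prove (1.2), relate the twisted fields to the coupling matrix in a general vacuum, and check the result at one instanton. Section 5 contains our conclusions, and two proofs are placed in the appendices.

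## 2 The brane set-up and the warp factor

Let $\Gamma\subset\mathrm{SU}(2)$ be a non-trivial finite group. Its affine Dynkin diagram has nodes $A=0,\dots,r$ and labels $d_A$, with $d_0=1$ and $\sum_BC_{AB}d_B=0$. We take $N_A=Nd_A$ fractional branes of type $A$, with $N\ge2$. They support the conformal quiver with gauge group $\prod_A\mathrm{SU}(N_A)$ and massless bifundamentals. The couplings are

$$
\tau_A=\frac{\theta_A}{2\pi}+\frac{4\pi i}{g_A^2}\,,\qquad q_A=e^{2\pi i\tau_A}\,,\qquad \tau=\sum_Ad_A\tau_A\,,\qquad \mathrm{Im}\,\tau=\frac1{g_s}\,.
$$

The coordinates $z\in\mathbb C$ and $x\in\mathbb C^2$ are measured in units of $2\pi\alpha'$. We write $d^2z$ for the area element and $\Delta$ for the Laplacian on the $z$-plane.

For vectors with $\sum_Ad_Av_A=0$ we use the bilinear form $(v,w)=\sum_{A,B\ge1}(C_{\rm fin}^{-1})_{AB}v_Aw_B$, where $C_{\rm fin}$ is the finite Cartan matrix, and we set $\|v\|^2=(v,\bar v)$. The relation $Cd=0$ implies

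$$
(C\xi,w)=\sum_{A=0}^r\xi_Aw_A\qquad\text{for any }\xi\,.\tag{2.1}
$$

### 2.1 The exact twisted fields

Our derivation has three inputs.

**The twisted dictionary.** The twisted scalars $t_A=c_A+\tau b_A$, $A\geq1$, are the periods of $C_2+\tau B_2$ on the vanishing cycles, and $t_0$ is fixed by $\sum_Ad_At_A=\tau$. At large $z$ they are

$$
t_A(z)=\tau_A+\frac{i}{2\pi}\sum_BC_{AB}\log Y_B(z)\,,\tag{2.2}
$$

$$
Y_A(z)=e^{\langle\mathrm{tr}\log(z-\phi_A)\rangle}=z^{N_A}\exp\Big(-\sum_{k\ge2}\frac{u_{A,k}}{k\,z^k}\Big)\,.\tag{2.3}
$$

For $\mathbb Z_2$ this is the result of [1,7]; the field called $t$ in [1] is our $2t_0$. For general $\Gamma$ we adopt its direct extension, namely the perturbative profile of [4] with quantum correlators in place of classical ones.

**The solution of the quiver theory [8].** The reflections

$$
s_A:\quad Y_A\to Y_A\,e^{2\pi it_A}\,,\qquad Y_B\to Y_B\quad(B\ne A)\tag{2.4}
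$$

act as $t_B\to t_B-C_{BA}t_A$ modulo integers and generate the affine Weyl group $\widehat W$. Sign conventions for the $q_A$ only shift $\mathrm{Re}\,\tau_A$ and play no role below. The basic $\widehat W$-invariants $\chi_A(Y(z))$ are polynomials $P_A(z)$ of degree $N_A$.

If the $P_A$ have no common zero, they determine $Y(z)\in(\mathbb C^*)^{r+1}$ up to $\widehat W$ for every $z$. Thus $Y$ is a multivalued holomorphic function with finitely many algebraic branch points. Its branches, taken modulo the translations in $\widehat W$, form a finite cover $\Sigma$ of the $z$-sphere, the cameral curve. We call a vacuum *regular* if the $P_A$ have no common zero and $\Sigma$ is smooth. The remaining vacua lie in a complex hypersurface.

At weak coupling, $Y_A$ is holomorphic and non-zero outside $N_A$ short cuts labeled by $I\in A$, and $Y$ jumps by $s_A$ across each of them. If $e_I$ is an end-point of cut $I$, the special coordinates and the prepotential $F$ satisfy

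$$
a_I=\frac1{2\pi i}\oint_Iz\,d\log Y_A\,,\qquad \frac{\partial F}{\partial a_I}-\frac{\partial F}{\partial a_J}=-\int_{e_J}^{e_I}z\,dt_A\qquad(I,J\in A)\,.\tag{2.5}
$$

Here $\sum_{I\in A}a_I=0$, and the classical prepotential is $\frac12\sum_A\tau_A\sum_{I\in A}a_I^2$. A different path changes the dual periods by real linear combinations of the $a_I$, which will not affect our results.

**The supergravity equation [2–4,6].** The metric is $H^{-1/2}ds^2_{1,3}+H^{1/2}ds^2_{\mathbb C\times\mathbb C^2/\Gamma}$. By the Bianchi identity of the five-form, the twisted flux carries the D3 charge $\sum(C^{-1}_{\rm fin})_{AB}\,dc_A\wedge db_B=\rho\,d^2z$ on the fixed plane. In the near-horizon limit

$$
\rho=\frac{\|\partial_zt\|^2}{\mathrm{Im}\,\tau}\,,\qquad H(x,z)=H_0\int\frac{\rho(w)\,d^2w}{\big(|x|^2+|z-w|^2\big)^2}\,,\qquad H_0=\frac{g_s|\Gamma|}{4\pi^3\alpha'^2}\,.\tag{2.6}
$$

The norm is invariant under (2.4), so $\rho$ is single-valued. Following [6], we include no explicit brane sources. We will see that $\rho$ already carries all $N$ units of charge.

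### 2.2 The non-perturbative charge density

Although $\rho$ is single-valued, the $t_A$ are not. To relate $\rho$ to the gauge theory we need a preferred branch. Set

$$
y_A=\log|Y_A|\,,\qquad h_A=\mathrm{Im}\,t_A=\mathrm{Im}\,\tau_A+\frac1{2\pi}\sum_BC_{AB}\,y_B\,.\tag{2.7}
$$

At each $z$ we choose the branch on which all $h_A\ge0$, so that all fractional branes have non-negative tension. For $\mathbb Z_2$ this is the description with bounded $B$-field used in [5,6].

In Appendix A we prove that this choice defines unique continuous functions $y_A$ on the whole plane, and that

$$
\sigma_A=\frac1{2\pi}\,\Delta y_A\tag{2.8}
$$

is a positive measure of compact support satisfying

$$
y_A(z)=\int\log|z-w|\,d\sigma_A(w)\,,\qquad\int z^k\,d\sigma_A=u_{A,k}\,,\qquad h_A=0\ \text{ on }\ \mathrm{supp}\,\sigma_A\,.\tag{2.9}
$$

In particular $\sigma_A$ has mass $N_A$. It is the quantum eigenvalue density of $\phi_A$, and it lives where a brane of type $A$ is tensionless.

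Now let $\delta h_A=h_A-\mathrm{Im}\,\tau_A$. By (2.7) and (2.8) we have $\Delta\,\delta h=C\sigma$. The product rule, which is justified in Appendix A, and (2.1) give

$$
\tfrac12\Delta\|\delta h\|^2=\|\nabla h\|^2+(\delta h,C\sigma)=\|\nabla h\|^2+\sum_A\delta h_A\,\sigma_A\,.
$$

On the support of $\sigma_A$ we have $\delta h_A=-\mathrm{Im}\,\tau_A$. Moreover $\|\nabla h\|^2=\|\partial_zt\|^2$ almost everywhere, by the Cauchy–Riemann equations. We therefore obtain the identity of distributions

$$
\boxed{\ \rho=\sum_A\frac{\mathrm{Im}\,\tau_A}{\mathrm{Im}\,\tau}\,\sigma_A+\frac{1}{2\,\mathrm{Im}\,\tau}\,\Delta\|\delta h\|^2\ }\tag{2.10}
$$

where $\delta h_A(z)=\frac1{2\pi}\sum_BC_{AB}\int\log|z-w|\,d\sigma_B(w)$.

The first term describes branes distributed according to $\sigma_A$, each with its ultraviolet fractional charge. The second is a total derivative that redistributes this charge. Inserting (2.10) in (2.6) gives the whole warp factor in terms of the quantum densities, with no infrared cutoff.

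## 3 The gauge theory description of the warp factor

We first recall how multipoles are read from $H$. Let $X=(x,z)$, let $p(X)$ be a harmonic polynomial of degree $n$ on $\mathbb R^6$, and let $\langle\cdot\rangle_R$ be the average over the sphere $|X|=R$. The expansion of the Green function in spherical harmonics gives

$$
R^4\Big\langle\frac{p(X)}{|X-X'|^4}\Big\rangle_R=\frac{2\,p(X')}{n+2}\,\min\Big\{1,\Big(\frac R{|X'|}\Big)^{2n+4}\Big\}\,.
$$

Hence

$$
\lim_{R\to\infty}R^4\langle p\,H\rangle_R=\frac{2H_0}{n+2}\int p(0,z)\,\rho\,d^2z\,,\tag{3.1}
$$

whenever the last integral converges as a limit over large discs. We use $p=z^k$ and $p=|z|^2-\frac12|x|^2$. Convergence holds in both cases, because at large $z$ the density $\rho$ is a series in $z^{-\ell-1}\bar z^{-m-1}$ with $\ell,m\ge2$.

### 3.1 The holomorphic multipoles

We multiply (2.10) by $z^k$ and integrate over a large disc. By (2.9) the first term gives the first sum in (1.1). Since $z^k$ is harmonic, the second term reduces to a boundary integral of $f=\|\delta h\|^2$:

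$$
\int_{|z|<R}z^k\,\Delta f\,d^2z=\int_0^{2\pi}\big(z^k\,\partial_Rf-f\,\partial_Rz^k\big)\,R\,d\theta\,.\tag{3.2}
$$

At large $z$, equations (2.2) and (2.3) give

$$
\delta t\equiv t-t(\infty)=\frac1{2\pi i}\sum_{\ell\ge2}\frac{Cu_\ell}{\ell\,z^\ell}\,,\qquad f=-\tfrac14\big(\delta t-\overline{\delta t},\,\delta t-\overline{\delta t}\big)\,.
$$

A term $z^{-\ell}\bar z^{-m}$ in $f$ contributes to (3.2) only if $\ell-m=k$, and its contribution then scales as $R^{-2m}$. Only the purely holomorphic term $z^{-k}$ survives as $R\to\infty$. Its coefficient is $S_k/16\pi^2$, where

$$
S_k=\sum_{\substack{\ell+m=k\\ \ell,m\ge2}}\sum_{A,B}\frac{C_{AB}\,u_{A,\ell}\,u_{B,m}}{\ell\,m}\,.
$$

The limit of (3.2) is thus $2\pi(-2k)S_k/16\pi^2=-kS_k/4\pi$. Dividing by $2\,\mathrm{Im}\,\tau$ proves (1.1).

For $k=0$ we find

$$
\mathcal M_0=\sum_A\frac{\mathrm{Im}\,\tau_A}{\mathrm{Im}\,\tau}\,Nd_A=N\,.\tag{3.3}
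$$

The twisted flux therefore carries exactly the charge of $N$ regular branes. This extends the transmutation of [6] to all ADE singularities. Since $\rho\geq0$, the warp factor is positive, and it is smooth away from the fixed plane.

The double trace first appears at $k=4$. For the $\mathrm{SU}(N)\times\mathrm{SU}(N)$ theory of [1],

$$
\mathcal M_4=\frac{\mathrm{Im}\,\tau_0\;u_{0,4}+\mathrm{Im}\,\tau_1\;u_{1,4}}{\mathrm{Im}\,\tau}-\frac{(u_{0,2}-u_{1,2})^2}{4\pi\,\mathrm{Im}\,\tau}\,.
$$

### 3.2 Comparison with localization at strong coupling

The double trace in (1.1) can be tested independently. A supergravity mode is dual to a single-particle operator, that is, one orthogonal to multi-traces [14]. In the $\mathcal N=4$ theory the required subtractions are products of lower multipoles [12], and here such products are untwisted. We therefore expect $\mathcal M_k$ itself to be orthogonal to twisted double traces in the supergravity regime. We now verify this.

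Take $\Gamma=\mathbb Z_L$ with equal couplings and $\lambda=g^2N$, so that $\mathrm{Im}\,\tau=4\pi LN/\lambda$. Define

$$
T_{\alpha,k}=\frac1{\sqrt L}\sum_Ae^{-2\pi iA\alpha/L}\,\mathrm{tr}\,\phi_A^k\,,\qquad U_k=T_{0,k}\,,\qquad \mathsf s_\alpha=\sin^2\frac{\pi\alpha}L\,.
$$

The eigenvalues of $C$ are $4\mathsf s_\alpha$, and chiral correlators factorize. Hence (1.1) states that $\sqrt L\,\mathcal M_k$ is the expectation value of

$$
\widehat U_k=U_k-\frac{k\,\lambda}{8\pi^2\sqrt L\,N}\sum_{\alpha\neq0}\ \sum_{\ell+m=k}\frac{\mathsf s_\alpha}{\ell\,m}\,T_{\alpha,\ell}\,T_{-\alpha,m}\,.\tag{3.4}
$$

The correlators of these operators at the conformal point were computed in [15]. At leading order for large $N$ and then large $\lambda$, the two-point coefficients are

$$
G_{U_k}=k\Big(\frac N2\Big)^k,\qquad G_{T_{\alpha,k}}=\frac{4\pi^2k(k-1)}{\lambda\,\mathsf s_\alpha}\,G_{U_k}\,.
$$

The normalized three-point coefficient of $T_{\alpha,\ell}\,T_{-\alpha,m}\,\overline U_k$, with $k=\ell+m$, is $\sqrt{k(\ell-1)(m-1)}/(\sqrt L\,N)$. Combining these results,

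$$
\frac{\langle U_k\,\overline T_{\alpha,\ell}\,\overline T_{-\alpha,m}\rangle}{G_{T_{\alpha,\ell}}\,G_{T_{\alpha,m}}}
=\frac{\sqrt{k(\ell-1)(m-1)}}{\sqrt L\,N}\,\sqrt{\frac{G_{U_k}}{G_{T_{\alpha,\ell}}G_{T_{\alpha,m}}}}
=\frac{k\,\lambda\,\mathsf s_\alpha}{4\pi^2\sqrt L\,N\,\ell\,m}\,.\tag{3.5}
$$

At large $N$ the ordered sum in (3.4) has two contractions with $\overline T_{\alpha,\ell}\overline T_{-\alpha,m}$. Together they equal (3.5) with the opposite sign. Therefore

$$
\langle\widehat U_k\,\overline T_{\alpha,\ell}\,\overline T_{-\alpha,m}\rangle=0\tag{3.6}
$$

at this order, for all $L$, $\alpha$, $\ell$ and $m$. The normalization of $\phi_A$ drops out, so no parameter has been adjusted. A boundary term in the Coulomb branch geometry reproduces the strong coupling mixing of the matrix model, including its numerical coefficient.

## 4 The relation between the warp factor and the effective gauge couplings

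Let $\tau_{IJ}=\partial_I\partial_JF$ be the effective coupling matrix and $K=\mathrm{Im}\sum_I\bar a_I\,\partial_IF$ the Kähler potential. For a tangent vector $v$ to the Coulomb branch, write $\delta_v=\sum_Iv_I\,\partial/\partial a_I$, taken at fixed $z$ and $\tau_A$.

In Appendix B we derive from (2.5) that, in every regular vacuum,

$$
\sum_{I,J}\bar v_I\,\mathrm{Im}\,\tau_{IJ}\,v_J=\int\|\delta_vt\|^2\,d^2z\,.\tag{4.1}
$$

This is the ADE form of the bilinear relation used for M5 branes in [13]. Since $\tau_{IJ}$ is holomorphic, (4.1) determines it from the twisted profile up to real constants, with no restriction to the special vacuum.

### 4.1 The quadrupole and the Kähler potential

The theory is conformal, so $F$ is homogeneous of degree two and $K=\sum\bar a_I\,\mathrm{Im}\,\tau_{IJ}\,a_J$. Also, $t$ is unchanged when $z$ and the $a_I$ are rescaled together, so $\delta_at=-z\,\partial_zt$. Setting $v=a$ in (4.1) gives

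$$
K=\int|z|^2\,\|\partial_zt\|^2\,d^2z=\mathrm{Im}\,\tau\int|z|^2\rho\,d^2z\,,\tag{4.2}
$$

which is the first equality in (1.2). Expanding (2.6) at large $R=|X|$, in any direction away from the fixed plane, we find

$$
H=\frac{H_0}{R^4}\left[N+\frac{2\big(2|z|^2-|x|^2\big)\,g_sK+6\,\mathrm{Re}\big(\bar z^2\mathcal M_2\big)}{R^4}+O(R^{-3})\right].\tag{4.3}
$$

The matrix $\mathrm{Im}\,\tau_{IJ}=\partial_I\bar\partial_JK$ can thus be read from the first correction to the $AdS_5\times S^5/\Gamma$ metric. This agrees with field theory. The harmonic $2|z|^2-|x|^2$ corresponds to the bottom component of the stress tensor multiplet, whose expectation value on the Coulomb branch is proportional to $K$ (see for example [16]).

Next we insert (2.10) in (4.2) and integrate by parts. There is no boundary term, because $\|\delta h\|^2=O(|z|^{-4})$. We get

$$
K=\sum_A\mathrm{Im}\,\tau_A\int|z|^2\,d\sigma_A+2\int\|\delta h\|^2\,d^2z\,.\tag{4.4}
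$$

To evaluate the last integral, introduce

$$
\Phi_A(z)=\frac1{8\pi}\sum_BC_{AB}\int|z-w|^2\big(\log|z-w|-1\big)\,d\sigma_B(w)\,,\qquad\Delta\Phi=\delta h\,.
$$

The measures $(C\sigma)_A$ have zero mass and zero dipole moment, so $\Phi=O(\log|z|)$ at infinity. Two integrations by parts then give

$$
\int\|\delta h\|^2\,d^2z=\int(C\sigma,\Phi)=\sum_A\int\Phi_A\,d\sigma_A\,.
$$

The part of $\Phi$ without the logarithm drops out of this sum, again because the mass and the dipole vanish. This proves the second equality in (1.2). It is a real counterpart of the limit shape functional for the prepotential [17].

Both terms in (4.4) are positive, and $\delta h$ cannot vanish identically because of (3.3). Hence, at any coupling,

$$
K>\sum_A\mathrm{Im}\,\tau_A\,\big|\langle\mathrm{tr}\,\phi_A^2\rangle\big|\,.\tag{4.5}
$$

### 4.2 The one-instanton term

We now check (1.2) against instanton calculus. Write $a_{IJ}=a_I-a_J$, and $C_{IJ}=C_{AB}$ for $I\in A$, $J\in B$.

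Near cut $I\in A$, the sum $Y_A+s_AY_A$ is holomorphic, and the product $Y_A\cdot s_AY_A$ equals $q_A\prod_{B\ne A}Y_B^{-C_{AB}}$. To lowest order $Y_A$ is therefore proportional to a solution $\eta$ of

$$
\eta+\frac{\epsilon_I^2}{\eta}=z-a_I\,,\qquad\epsilon_I^2=q_A\prod_{J\ne I}a_{IJ}^{-C_{IJ}}\,,\tag{4.6}
$$

and $e^{2\pi it_A}=\epsilon_I^2/\eta^2$. The preferred branch has $|\eta|\geq|\epsilon_I|$. Near $a_I$, the measure $\sigma_A$ is then the distribution of $a_I+2\epsilon_I\cos\theta$ with $\theta$ uniform.

For two different cuts we expand the kernel in (1.2) to second order. For two points on the same cut we use

$$
\log|2\cos\theta-2\cos\theta'|=-\sum_{n\ge1}\frac2n\cos n\theta\cos n\theta'\,,
$$

which shows that the average of the kernel is $4|\epsilon_I|^2(\log|\epsilon_I|+1)$. Up to terms of order $o(|q|)$, the result is

$$
\begin{aligned}
K=\;&\sum_A\sum_{I\in A}\mathrm{Im}\,\tau_A\,|a_I|^2+\frac1{4\pi}\sum_{I\ne J}C_{IJ}\,|a_{IJ}|^2\log|a_{IJ}|\\
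&+\frac1{2\pi}\,\mathrm{Re}\sum_{I\ne J}C_{IJ}\,\epsilon_I^2\,\frac{\bar a_{IJ}}{a_{IJ}}+\sum_I\kappa_I\,|\epsilon_I|^2\,,
\end{aligned}\tag{4.7}
$$

where

$$
\kappa_I=2\,\mathrm{Im}\,\tau_A+\frac2\pi\big(\log|\epsilon_I|+1\big)+\frac1\pi\sum_{J\ne I}C_{IJ}\big(\log|a_{IJ}|+1\big)\,.
$$

Terms proportional to $|q_A|$ cannot come from a holomorphic prepotential, so $\kappa_I$ must vanish. It does, by (4.6) and $\sum_{J\ne I}C_{IJ}=-2$. The remaining terms are exactly $\mathrm{Im}\sum_I\bar a_I\partial_IF$ for

$$
F=\frac12\sum_A\sum_{I\in A}\tau_A\,a_I^2+\frac i{8\pi}\sum_{I\ne J}C_{IJ}\,a_{IJ}^2\log a_{IJ}+\frac1{2\pi i}\sum_I\epsilon_I^2\,.
$$

For $\mathrm{SU}(2)\times\mathrm{SU}(2)$ with eigenvalues $\pm a$ and $\pm b$, one has $\sum_I\epsilon_I^2=(a^2-b^2)^2\big(\frac{q_0}{2a^2}+\frac{q_1}{2b^2}\big)$. This is the one-instanton prepotential computed in Appendix A of [1].

## 5 Summary of results and conclusions

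Starting from the three inputs of Section 2.1, we have obtained the following results for all ADE quivers and all regular Coulomb vacua.

- The exact source of the warp factor is given by (2.10), in terms of positive quantum densities supported where the fractional branes are tensionless. Its total charge is $N$.

- All holomorphic multipoles of the metric are the chiral correlators (1.1). For circular quivers with equal couplings, their double-trace part agrees with the strong coupling mixing computed by localization.

- The singlet quadrupole is the exact Kähler potential, which has the one-loop form (1.2) in terms of the quantum densities. Together with (4.1), this relates the background to the effective couplings away from the special vacuum, a question left open in [1].

These statements concern the solution of the two-derivative supergravity equation with the exact twisted flux as its source. We make no claim about string corrections to the local form of $H$, which can be large near the tensionless loci. The higher non-holomorphic multipoles are determined by (2.10), but we have not identified them with local operators.

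The orthogonality (3.6) has been verified only for $\mathbb Z_L$ at equal couplings. For unequal couplings, and for the D and E series, it is a prediction. It would be interesting to compare it with recent results on quivers at general couplings [18].

## A The quantum densities

Here we prove the statements used in Section 2.2.

**The preferred branch.** By (2.4), the reflection $s_A$ acts as $y_A\to y_A-2\pi h_A$ and leaves the other $y_B$ fixed. On the affine space $\sum_Ad_Ah_A=\mathrm{Im}\,\tau$, the group $\widehat W$ acts as the usual affine reflection group. We use three standard facts [19]:

1. Every orbit meets the simplex $\{h_A\ge0\}$ in exactly one point.
2. The stabilizer of that point is the finite group generated by the $s_B$ with $h_B=0$.
3. If a reduced word is applied to that point one letter at a time, each $s_B$ acts on a point with $h_B\ge0$.

By facts 1 and 2, the preferred value of $y$ is unique, since the stabilizer also fixes $y$. It is continuous in $z$ because the orbit is. By fact 3, no $y_A$ increases along a reduced word. The preferred $y_A$ is therefore the maximum of $\log|Y_A|$ over all branches.

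**Positivity and support.** Near any point $z_0$, only the finitely many branches related by the stabilizer of $h(z_0)$ compete for this maximum. Away from the branch points, $y_A$ is thus locally a maximum of finitely many harmonic functions, and so it is subharmonic. Isolated points are removable for continuous subharmonic functions. Hence $\sigma_A\ge0$ on the whole plane.

If $h_A(z_0)>0$, the stabilizer is generated by reflections $s_B$ with $B\ne A$, which leave $Y_A$ unchanged. Then $y_A$ is harmonic near $z_0$. This proves that $h_A=0$ on the support of $\sigma_A$.

**Moments.** For large $z$ the branch (2.3) has $h_A\to\mathrm{Im}\,\tau_A>0$, so it is the preferred one. It follows that $\sigma_A$ has compact support and mass $N_A$. The difference $y_A-\int\log|z-w|\,d\sigma_A(w)$ is harmonic on the plane and vanishes at infinity, so it is zero. Expanding at large $z$ and comparing with (2.3) gives the moments in (2.9).

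**The product rule.** A continuous subharmonic function has a locally square-integrable gradient. Its mollifications converge to it locally uniformly, their gradients converge locally in $L^2$, and their Laplacians converge weakly as measures. We may therefore apply the product rule to the mollified $y_A$ and pass to the limit.

Finally, no branch of $t_A$ is a real constant. Indeed, its continuation to infinity tends to an affine root evaluated on the $\tau_B$, and this has non-zero imaginary part. The loci $h_A=0$ thus have zero area. Outside them $h$ is locally the imaginary part of one holomorphic branch of $t$, so $\|\nabla h\|^2=\|\partial_zt\|^2$ almost everywhere.

## B The bilinear relation

We prove (4.1) first at weak coupling. Let $v$ and $w$ be real vectors whose components sum to zero on each node, and set $\omega_v=\delta_vt\,dz$.

This form is holomorphic and single-valued on the cut plane. It is $O(z^{-2})\,dz$ at infinity and has at most inverse square-root singularities at the ends of the cuts. We have $\delta_vt=C\xi$ with $\xi_B=\frac i{2\pi}\delta_v\log Y_B$. An integration by parts in (2.5) gives

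$$
\oint_I\omega_{v,B}=C_{BA}\,v_I\qquad(I\in A)\,.\tag{B.1}
$$

These periods are real, so $\Pi^w(z)=\mathrm{Im}\int_\infty^z\omega_w$ is single-valued on the cut plane. It is $O(1/z)$ at infinity.

Consider a cut $I\in A$. Its boundary values satisfy $t_A^++t_A^-\in\mathbb Z$, so $\delta_wt_A^+=-\delta_wt_A^-$. Consequently

$$
\Pi_A^{w+}+\Pi_A^{w-}=2\,\pi_I^w
$$

is constant along the cut, with $\pi_I^w=\Pi_A^w(e_I)$.

The value $t_A(e_I)$ is an integer and does not depend on the moduli. The variation of the second equation in (2.5) therefore has no end-point terms and equals $\int_{e_J}^{e_I}\omega_{w,A}$. Taking imaginary parts,

$$
\pi_I^w-\pi_J^w=\sum_{I'}\big(\mathrm{Im}\,\tau_{II'}-\mathrm{Im}\,\tau_{JI'}\big)\,w_{I'}\qquad(I,J\in A)\,.\tag{B.2}
$$

Using $\bar\omega_w=\omega_w-2i\,d\Pi^w$ and Stokes' theorem, we find

$$
\int(\delta_vt,\overline{\delta_wt})\,d^2z=\frac i2\int(\omega_v\wedge\bar\omega_w)=\sum_I\oint_I(\Pi^w,\omega_v)\,.\tag{B.3}
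$$

Near a cut $I\in A$ we split each vector into its parts odd and even under $s_A$:

$$
(\Pi^w,\omega_v)=\tfrac12\,\Pi^w_A\,\omega_{v,A}+(\Pi^{w\perp},\omega_v^\perp)\,.
$$

The even parts involve only the $\xi_B$ with $B\ne A$. They are regular across the cut and do not contribute when the contour is shrunk onto it. The product $(\Pi_A^w-\pi_I^w)\,\omega_{v,A}$ has equal boundary values on the two sides, so it does not contribute either. By (B.1), what remains is $\frac12\,\pi_I^w\cdot2v_I$.

Summing over the cuts and using (B.2), the integral (B.3) equals $\sum_{I,J}v_I\,\mathrm{Im}\,\tau_{IJ}\,w_J$. Sesquilinearity then gives (4.1) for complex $v$.

It remains to leave weak coupling. The forms $\omega_v$ and $z\,dt$ are holomorphic on the compact curve $\Sigma$. By the Riemann bilinear relations, the integrals in (4.1) and (4.2) are finite sums of products of periods and conjugate periods. They are therefore real-analytic in the moduli and in the $\tau_A$ on the set of regular vacua. The same is true of $K$ and of the Kähler metric. This set is connected, being the complement of a proper analytic subset of a connected complex manifold, and it contains the open weak coupling region. Hence (4.1) and (4.2) hold in every regular vacuum.
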